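\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Exp}{Exp}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bn}{\mathbf n}
\newcommand{\boo}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\ii}[1]{\llbracket #1\rrbracket}

\title{A Short Proof of Convergence of the Environment Seen from Geodesics in Exponential Last-Passage Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

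\begin{document}
\maketitle

\begin{abstract}
Martin, Sly and Zhang proved that the environment seen from a geodesic in exponential last-passage percolation has an explicit limit. The empirical distribution along a finite or semi-infinite geodesic converges to it almost surely, and the law at a single bulk vertex converges to it as well. We give a short proof of these results, for every direction and with the same limit.

The main step is a concentration bound for time averages of TASEP as seen from a second-class particle. It follows from a Dirichlet form estimate, because a particle or a hole can be inserted anywhere in the stationary distribution at a constant cost. Raising a single weight then carries the bound over to finite geodesics. The almost sure convergence needs no estimate on transversal fluctuations or coalescence times.
\end{abstract}

\section{Introduction}

Planar last-passage percolation (LPP) with exponential weights is a basic solvable model of the Kardar--Parisi--Zhang class, and much is known about the large-scale geometry of its geodesics. Their local statistics are harder to reach, because a geodesic selects its vertices according to the whole field of weights. For first-passage percolation, Hoffman asked whether the empirical distribution of the weights along a long geodesic converges. Bates \cite{Bat} showed that it does for certain dense families of weight distributions. Martin, Sly and Zhang \cite{MSZ} settled the question for exponential LPP. They treated the whole local environment and identified its limit. Related results for the directed landscape and for Liouville quantum gravity appear in \cite{DSV,BBG}.

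The proof in \cite{MSZ}, which is the only one we know of, has three stages. Couplings for the totally asymmetric simple exclusion process (TASEP) give convergence in probability along a semi-infinite geodesic. This is made uniform over all geodesics crossing a parallelogram, by a multi-scale argument that uses the Airy$_2$ process and its Brownian regularity. A percolation argument then gives almost sure convergence. In this paper we begin instead with a TASEP estimate that is strong enough for union bounds, and the last two stages are no longer needed.

\subsection{The model and the main results}

Let $\xi(v)$, $v\in\Z^2$, be independent $\Exp(1)$ weights. For $u\le v$ coordinatewise, $T_{u,v}$ is the largest total weight of an up-right path from $u$ to $v$, both endpoints included. The almost surely unique maximizer is the \emph{geodesic} $\Gamma_{u,v}$. Fix $\rho\in(0,1)$ and put
\[
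p_0=(1-\rho)^2,\qquad p_1=\rho^2,\qquad \kappa=p_0+p_1,\qquad
\bn=\big(\lfloor 2np_0/\kappa\rfloor,\lceil 2np_1/\kappa\rceil\big).
\]
Thus $\Gamma_{\boo,\bn}$ has $2n$ steps. Almost surely, for each $u$ the paths $\Gamma_{u,\bn}$ converge locally to $\Gamma_u$, the unique semi-infinite geodesic from $u$ with direction $(p_0,p_1)$; see \cite{FP,Sep}.

For an up-right path $\gamma$, let $\gamma[j]$ be the vertex reached after $j$ steps. The \emph{environment} at this vertex is
\[
\cE_j(\gamma)=\big(\xi(\gamma[j]+\cdot),\ \gamma-\gamma[j]\big)\in\R^{\Z^2}\times\{0,1\}^{\Z^2},
\]
where the space carries the product topology. Let $\nu=\nu^\rho$ be the limiting measure of \cite{MSZ}, whose definition we recall in Section \ref{ssec:nu}. The next two statements are Theorems 1.1--1.4 of \cite{MSZ}.

\begin{theorem}\label{thm:as}
Almost surely, $\frac1{2n+1}\sum_{j=0}^{2n}\delta_{\cE_j(\Gamma)}\to\nu$ weakly as $n\to\infty$, both for $\Gamma=\Gamma_{\boo,\bn}$ and for $\Gamma=\Gamma_\boo$.
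\end{theorem}

\begin{theorem}\label{thm:one}
The law of $\cE_j(\Gamma_\boo)$ converges weakly to $\nu$ as $j\to\infty$. If $j_n/n\to\alpha\in(0,2)$, then so does the law of $\cE_{j_n}(\Gamma_{\boo,\bn})$ as $n\to\infty$.
\end{theorem}

We deduce both from the following estimate. A function is \emph{local} if it depends on finitely many coordinates.

\begin{theorem}\label{thm:quant}
Let $f$ be a bounded measurable local function on $\R^{\Z^2}\times\{0,1\}^{\Z^2}$, and let $\epsilon>0$. There are $c,C>0$ such that the following holds with probability at least $1-Ce^{-n^c}$. For $\Gamma\in\{\Gamma_{\boo,\bn},\Gamma_\boo\}$ and every interval of integers $I\subset[0,2n]$ with $|I|\ge n^{0.65}$,
\[
\Big|\frac1{|I|}\sum_{j\in I}f(\cE_j(\Gamma))-\nu(f)\Big|\le 2\epsilon .
\]
\end{theorem}

We do not reprove two supplementary results of \cite{MSZ}: the exponential rate of concentration, and the convergence of the TASEP environment at a fixed large time. Neither is needed here.

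\subsection{A roadmap of the proof}

As in \cite{MSZ}, we view $\Gamma_\boo$ as the trajectory of a second-class particle. The configuration around this particle has a stationary distribution $\Psi$, found by Ferrari, Fontes and Kohayakawa \cite{FFK}. In their construction some sites are \emph{inert}: deleting one leaves the rest of the configuration unchanged. An inert particle or hole can be moved a distance $K$ away at a cost controlled by the Dirichlet form, and at that distance a law of large numbers replaces it by its density. Every cylinder function reduces to a constant under repeated removal of inert sites. With $K=\sqrt t$, this shows that averages over time $t$ concentrate, with error probability $e^{-c\sqrt t}$ (Section \ref{sec:tasep}).

In Section \ref{sec:coupling} we recall the coupling with LPP, and in Section \ref{sec:emp} we pass to geodesics. The geodesic $\Gamma_{\boo,\bn}$ falls short of optimality towards infinity by at most $n^{0.55}$. If we cut it into short blocks, then almost all blocks fall short by at most $1$. Such a block becomes the start of a semi-infinite geodesic when we add $2$ to its last weight, and this changes probabilities only by a factor $e^2$. Theorem \ref{thm:quant} follows by a union bound. Section \ref{sec:one} deduces Theorem \ref{thm:one}.

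Several ingredients come from elsewhere. The identities for inert sites are a form of the matrix relations of Derrida, Janowsky, Lebowitz and Speer \cite{DJLS}. Moving a particle at a Dirichlet cost is the device behind the two-block estimate of hydrodynamics \cite{GPV,KL}. Forcing $\Gamma_\boo$ to follow a finite geodesic is an idea of \cite[Section 7.2]{MSZ}, where it is done by conditioning on a spike in the Busemann function. Section \ref{sec:one} follows the translation argument of \cite[Section 9]{MSZ}.

No result proved in \cite{MSZ} is used. We quote the stationarity of $\Psi$, the standard description of the Busemann function and of TASEP by the Burke property, and a lower tail bound for $T_{\boo,\bn}$. Theorem \ref{thm:one} also uses one coalescence estimate. Each input is stated where it is needed.

\medskip
\noindent\textbf{Notations.}
We write $\ii{x,y}=[x,y]\cap\Z$, $e_1=(1,0)$, $e_2=(0,1)$, and $\mu(h)=\int h\,d\mu$. The \emph{level} of $(a,b)$ is $a+b$. Constants $c,C>0$ may change from line to line, and may depend on $\rho$ and on fixed test functions and tolerances. An event indexed by a large parameter $n$ holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability at most $Ce^{-n^c}$.

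\section{Time averages of TASEP with a second-class particle}\label{sec:tasep}

Put a second-class particle $*$ on one site of $\Z$, and a particle $1$ or a hole $0$ on every other site. Neighboring symbols make each of the moves
\[
10\to01,\qquad *0\to0*,\qquad 1*\to*1
\]
at rate $1$. Recentering at $*$ gives a Markov process $(\zeta_t)$ on $\Omega=\{0,1\}^{\Z\setminus\{0\}}$. We write $\cL$ for its generator, and $\bP_\zeta$ or $\bP_\mu$ for its law started from a configuration $\zeta$ or a distribution $\mu$. The \emph{reflection} $\zeta\mapsto(1-\zeta(-x))_{x\ne0}$ commutes with the dynamics.

We use the usual finite speed of propagation, which holds because a discrepancy or $*$ advances by at most one site per clock ring.
\begin{itemize}
\item[(FS)] Let $N\ge C(1+t)$, and run two copies with the same clocks from configurations that agree on $\ii{-N,N}$. With probability at least $1-e^{-N/C}$, up to time $t$ and before recentering, they agree on $\ii{-N/2,N/2}$ and $*$ stays in $\ii{-N/4,N/4}$.
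\end{itemize}
By (FS), the semigroup preserves the class of functions that can be approximated uniformly by local ones with an error exponentially small in the range. Hence local functions form a core for $\cL$.

We now define $\Psi=\Psi^\rho$. Let $Y_1(x),Y_2(x)$, $x\ge1$, be independent Bernoulli$(\rho)$ variables, and call $(Y_1(x),Y_2(x))$ the \emph{column} at $x$. Let $W(x)=\sum_{y=1}^x(Y_2(y)-Y_1(y))$, and call $x$ a \emph{record} if $W(x)>\max_{0\le y<x}W(y)$. For $x\ge1$ set
\[
\zeta(x)=\one[\,Y_1(x)=1\text{ or }x\text{ is a record}\,].
\]
On the negative sites, let $(1-\zeta(-x))_{x\ge1}$ be given by an independent copy of this construction with parameter $1-\rho$. The law of $\zeta$ is $\Psi$, and the reflection maps $\Psi^\rho$ to $\Psi^{1-\rho}$. By \cite[Theorem 2]{FFK}, $\Psi$ is stationary for $(\zeta_t)$.

For bounded measurable $V$, let $A_t(V)=t^{-1}\int_0^tV(\zeta_s)\,ds$. We call $V$ \emph{negligible} if for each $\epsilon>0$ there is $c>0$ with
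\[
\bP_\Psi[\,|A_t(V)|>\epsilon\,]\le e^{-c\sqrt t}\qquad\text{for all large }t.
\]
Negligible functions form a vector space that is closed under uniform limits, and they have mean zero under $\Psi$. We write $V\equiv V'$ if $V-V'$ is negligible. Let $\Phi$ be the i.i.d.\ Bernoulli$(\rho)$ measure on $\Omega$. This section proves the following two results.

\begin{prop}\label{prop:stat}
Every continuous $\phi:\Omega\to\R$ satisfies $\phi\equiv\Psi(\phi)$.
\end{prop}

\begin{prop}\label{prop:ber}
For every continuous $\phi:\Omega\to\R$ and $\epsilon>0$, under $\bP_\Phi$ we have $|A_t(\phi)-\Psi(\phi)|\le\epsilon$ w.o.p.\ in $t$.
\end{prop}

\subsection{Inert sites}

Let $\sigma\in\{0,1\}$ and $x\ge1$. We say that $x$ is \emph{inert of type $\sigma$} if its column is $(\sigma,\sigma)$. This has probability $p_\sigma$, and forces $\zeta(x)=\sigma$. Define
\[
R_x^\sigma(\zeta)=\PP[\,x\text{ is inert of type }\sigma\mid\zeta\,]\in[0,1].
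\]
Let $\iota_x^\sigma:\Omega\to\Omega$ insert the symbol $\sigma$ at $x$, pushing the symbols at $x,x+1,\dots$ one step to the right.

\begin{lemma}\label{lem:inert}
For every bounded measurable $h$,
\begin{equation}\label{eq:insert}
\Psi(R_x^\sigma h)=p_\sigma\Psi(h\circ\iota_x^\sigma).
\end{equation}
Moreover, $\Psi$-almost surely,
\begin{equation}\label{eq:alg}
R_1^0=1\ \text{ on }\{\zeta(1)=0\},\qquad
R_x^1+R_{x+1}^0=1\ \text{ on }\{\zeta(x)=1,\ \zeta(x+1)=0\}.
\end{equation}
\end{lemma}

\begin{proof}
The walk $W$ does not move at an inert site, so deleting that column does not affect which other columns are records. The remaining columns are i.i.d., which gives \eqref{eq:insert}. The column $(0,1)$ at site $1$ is a record, so $\zeta(1)=0$ only for the column $(0,0)$. This is the first identity in \eqref{eq:alg}.

Now suppose that $\zeta$ reads $10$ at $x,x+1$. Then $R_x^1+R_{x+1}^0$ is the conditional expectation of the number of inert sites among these two. Both are inert exactly when the columns are $(1,1),(0,0)$. Neither is inert exactly when the columns are $(1,0),(0,1)$: the second must be $(0,1)$ and not a record, so the first cannot be a record. These two patterns have the same probability $\rho^2(1-\rho)^2$, and exchanging one for the other does not change $\zeta$ anywhere. Given $\zeta$, the number of inert sites is therefore as likely to be $0$ as to be $2$, and its mean is $1$.
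\end{proof}

\subsection{Concentration at stationarity}

For local $g$ let $\cD(g)=-\Psi(g\cL g)$. By stationarity, $2\cD(g)=\Psi(\cL(g^2)-2g\cL g)$, which is the mean of the sum of the squared changes of $g$ over all available moves. In particular,
\begin{equation}\label{eq:dir}
\sum_{z\ge1}\Psi(H_z)\le2\cD(g),\qquad
H_z(\zeta)=\one[\zeta(z)=1,\zeta(z+1)=0]\,\big(g(\zeta^{z,z+1})-g(\zeta)\big)^2,
\end{equation}
where $\zeta^{z,z+1}$ is $\zeta$ with the two symbols exchanged. The next lemma is a standard Feynman--Kac bound, and it does not require reversibility; see \cite{Wu} or \cite[Appendix 1]{KL}.

\begin{lemma}\label{lem:fk}
Let $V$ be bounded and measurable, and let $B>0$. Suppose that $|\Psi(Vg^2)|\le\sqrt{B\cD(g)}$ for all local $g$ with $\Psi(g^2)=1$. Then $\bP_\Psi[|A_t(V)|>\epsilon]\le2e^{-\epsilon^2t/B}$ for all $t,\epsilon>0$.
\end{lemma}

\begin{proof}
For $\theta\in\R$, the hypothesis gives $\Psi(g(\cL+\theta V)g)\le\frac14\theta^2B\,\Psi(g^2)$ for local $g$, and hence on the whole $L^2(\Psi)$ domain of $\cL$. The function $u_t(\zeta)=\bE_\zeta[e^{\theta tA_t(V)}]$ solves $\partial_tu_t=(\cL+\theta V)u_t$ in $L^2(\Psi)$, with $u_0=1$. Differentiating $\Psi(u_t^2)$ yields $\Psi(u_t)\le\Psi(u_t^2)^{1/2}\le e^{\theta^2Bt/4}$. Now apply Markov's inequality with $\theta=\pm2\epsilon/B$.
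\end{proof}

The key step is that \eqref{eq:insert} remains true for time averages.

\begin{lemma}\label{lem:key}
For every local $\phi$, $x\ge1$ and $\sigma\in\{0,1\}$, we have $R_x^\sigma\phi\equiv p_\sigma\,\phi\circ\iota_x^\sigma$.
\end{lemma}

\begin{proof}
We drop $\sigma$ from the notation, assume $|\phi|\le1$, and put $\psi=\phi\circ\iota_x$. Let $K=\lceil\sqrt t\rceil$, with $t$ so large that $K\ge x$ and $\psi$ depends only on $\ii{-K,K}$. Write
\[
R_x\phi-p\psi=V+(\bar R-p)\psi,\qquad\text{where}\quad
\bar R=\frac1K\sum_{y=K+1}^{2K}R_y,\quad V=R_x\phi-\bar R\psi .
\]

We first treat $V$. Let $g$ be local with $\Psi(g^2)=1$, and put $g_z=g\circ\iota_z$. For $y>K$ we have $\psi\circ\iota_y=\psi$, so \eqref{eq:insert} gives
\begin{equation}\label{eq:V}
\Psi(Vg^2)=\frac1K\sum_{y=K+1}^{2K}p\,\Psi\big(\psi\,(g_x^2-g_y^2)\big).
\end{equation}
The configurations $\iota_z\zeta$ and $\iota_{z+1}\zeta$ either are equal or differ by an exchange at $z,z+1$. More precisely, $(g_z-g_{z+1})^2$ equals $H_z\circ\iota_z$ if $\sigma=1$, and equals $H_z\circ\iota_{z+1}$ if $\sigma=0$. Since $R_z,R_{z+1}\le1$, \eqref{eq:insert} gives
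\[
p\,\Psi\big((g_z-g_{z+1})^2\big)\le\Psi(H_z),\qquad p\,\Psi(g_z^2)\le1 .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:dir}, for $K<y\le2K$,
\[
p\,\Psi\big((g_x-g_y)^2\big)\le4K\cD(g),\qquad p\,\Psi\big((g_x+g_y)^2\big)\le4 .
\]
So \eqref{eq:V} is at most $\sqrt{16K\cD(g)}$ in absolute value, and Lemma \ref{lem:fk} gives
\[
\bP_\Psi[\,|A_t(V)|>\epsilon\,]\le2e^{-\epsilon^2t/(16K)} .
\]

Next, $\bar R$ is a conditional expectation of the average of $K$ independent Bernoulli$(p)$ variables. Hoeffding's lemma and Jensen's inequality give $\Psi(e^{\theta|\bar R-p|})\le2e^{\theta^2/(8K)}$ for $\theta>0$. By stationarity and Jensen's inequality in time, $A_t(|\bar R-p|)$ satisfies the same bound. Hence
\[
\bP_\Psi[\,A_t(|\bar R-p|)>\epsilon\,]\le2e^{-2\epsilon^2K}.
\]
Both exponents are of order $\sqrt t$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stat}]
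For finite words $u,v$ in $\{0,1\}$, possibly empty, let $[u*v]$ be the indicator that $u$ appears immediately to the left of $*$ and $v$ immediately to its right. Multiply the identities \eqref{eq:alg} by such indicators and apply Lemma \ref{lem:key}. This gives, for all words $u,v,w$,
\begin{equation}\label{eq:rules}
[u*0v]\equiv p_0[u*v],\qquad [u*v10w]\equiv p_1[u*v0w]+p_0[u*v1w].
\end{equation}

We claim that $[u*v]$ is equivalent to a constant multiple of $[u*]$, and argue by induction on the length of $v$. If $v$ contains a $0$, then it begins with $0$ or contains $10$, and \eqref{eq:rules} shortens it. Otherwise $v=v'1$. Then $[u*v]=[u*v']-[u*v'0]$, and \eqref{eq:rules} shortens the last term. This proves the claim.

Applying the claim with $1-\rho$ and reflecting, we see that $[u*]$ is equivalent to a constant. So every local function is equivalent to a constant, which must be its mean. Local functions are uniformly dense in the continuous ones, so the proof is complete.
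\end{proof}

\subsection{The Bernoulli initial condition}

The measures $\Phi$ and $\Psi$ are mutually singular, but on a finite window a crude comparison is enough. For $\eta\in\{0,1\}^{\ii{-N,N}\setminus\{0\}}$, let $\Phi(\eta)$ and $\Psi(\eta)$ be the probabilities of the corresponding cylinder.

\begin{lemma}\label{lem:dens}
Let $N\ge2$ and $\ell\ge\log N$. Outside a set of $\eta$ with $\Phi$-probability at most $2Ne^{-2\ell}$, we have $\Phi(\eta)\le e^{C\ell\log N}\Psi(\eta)$.
\end{lemma}

\begin{proof}
The two sides of the origin are independent under both measures, so by reflection it suffices to treat $\ii{1,N}$. Put $b_k=(\rho k-\sqrt{\ell k})\vee0$. By Hoeffding's inequality, outside a set of $\Phi$-probability $Ne^{-2\ell}$ we have $\sum_{x=1}^k\eta(x)\ge b_k$ for all $k\le N$. Fix such an $\eta$, and let $\cB$ be the event that $\sum_{x=1}^kY_2(x)\le b_k$ for all $k\le N$. If $Y_1=\eta$ on $\ii{1,N}$ and $\cB$ occurs, then there is no record in $\ii{1,N}$, so $\zeta=\eta$ there. Thus $\Psi(\eta)\ge\Phi(\eta)\PP[\cB]$.

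Let $Q$ make the $Y_2(x)$, $x\le N$, independent with the nondecreasing means $q_x=(\rho-2\sqrt{\ell/x})\vee0$. Under $Q$, the $k$-th partial sum vanishes if $q_k=0$, and otherwise has mean at most $kq_k=\rho k-2\sqrt{\ell k}$. By Hoeffding's inequality again, $Q[\cB]\ge1-Ne^{-2\ell}\ge1/2$. The Cauchy--Schwarz inequality now gives
\[
\frac1{4\PP[\cB]}\le\E\Big[\Big(\frac{dQ}{d\PP}\Big)^2\Big]
=\prod_{x=1}^N\Big(1+\frac{(q_x-\rho)^2}{\rho(1-\rho)}\Big)
\le\exp\Big(C\sum_{x=1}^N\frac\ell x\Big)\le e^{C\ell\log N}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ber}]
We may assume that $\phi$ is local. Let $\cB=\{|A_t(\phi)-\Psi(\phi)|>\epsilon\}$, and take $N=\lceil C(1+t)\rceil$ and $\ell=t^{1/3}$, with $t$ large. By (FS), changing $\zeta$ outside $\ii{-N,N}$ changes $\bP_\zeta[\cB]$ by at most $e^{-N/C}$. Lemma \ref{lem:dens} therefore gives
\[
\bP_\Phi[\cB]\le2Ne^{-2\ell}+e^{-N/C}+e^{C\ell\log N}\,\bP_\Psi[\cB].
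\]
By Proposition \ref{prop:stat}, the right side is at most $e^{-t^{1/3}}$ for large $t$.
\end{proof}

\section{From TASEP to LPP}\label{sec:coupling}

This section recalls known facts about the two models, and the definition of $\nu$.

\subsection{The Busemann function and the coupling}\label{ssec:bus}

Almost surely the limits $G(u)=\lim_{n\to\infty}(T_{\boo,\bn}-T_{u,\bn})$ exist for all $u\in\Z^2$. They define the \emph{Busemann function}, whose increments are translation covariant functions of $\xi$. It has the following properties \cite[Sections 3 and 4]{Sep}.
\begin{itemize}
\item[(B1)] We have $\xi(u)=G(u+e_1)\wedge G(u+e_2)-G(u)$. The minimum is attained only once, and $\Gamma_v$ always steps from $u$ to the minimizer.
\item[(B2)] The increments of $G$ along the two positive axes and the variables $G(u)-G(u-e_1)\vee G(u-e_2)$, $u\in\Z_{>0}^2$, are all independent. Their laws are $\Exp(1-\rho)$ on the horizontal axis, $\Exp(\rho)$ on the vertical axis, and $\Exp(1)$ in the interior.
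\end{itemize}

Following Ferrari and Pimentel \cite{FP}, replace $*$ by the \emph{pair} $01$, which occupies two sites. The moves $*0\to0*$ and $1*\to*1$ become $010\to001$ and $101\to011$, so we obtain an ordinary TASEP. Label its holes in increasing order from left to right, and its particles in increasing order from right to left. At time $0$ both members of the pair get label $0$. Let $L(a,b)$ be the time at which hole $a$ and particle $b$ are exchanged. The function $L$ is increasing in each coordinate. If the pair has labels $w=(a,b)$, then its next jump occurs at time $L(w+e_1)\wedge L(w+e_2)$, and its labels become the minimizer. A step $e_1$ is a jump to the right, and a step $e_2$ is a jump to the left.

Under $\bP_\Phi$, with the convention $L(\boo)=0$, the field $L$ on $\Z^2_{\ge0}$ also has the law described in (B2). This is a form of Burke's theorem; see \cite[Section 2]{BCS}, \cite[Section 4.2]{FMP}, and also \cite{Pim}. We may therefore couple the two models so that
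\begin{equation}\label{eq:couple}
L=G\quad\text{on }\Z_{\ge0}^2 .
\end{equation}
By (B1), the labels of the pair after $j$ jumps are then $\Gamma_\boo[j]$.

\subsection{The limiting environment}\label{ssec:nu}

Now run the stationary process $\bP_\Psi$ for all times in $\R$. The pair jumps at rate
\[
\lambda(\zeta_t)=\one[\zeta_t(1)=0]+\one[\zeta_t(-1)=1].
\]
By Lemma \ref{lem:inert} and reflection, the two terms have means $p_0$ and $p_1$, so $\Psi(\lambda)=\kappa$. The process is ergodic by Proposition \ref{prop:stat}. Hence the pair jumps infinitely often in each direction, both in the past and in the future. Its labels trace a bi-infinite up-right path $\gamma$, and by monotonicity $L$ is finite on all of $\Z^2$.

Put $\xi^L(u)=L(u+e_1)\wedge L(u+e_2)-L(u)$. If at time $\tau$ the pair jumps to the labels $w$, let $\cE(\tau)=(\xi^L(w+\cdot),\gamma-w)$. The measure $\nu$ is the law of $\cE(0)$ given a jump at time $0$, exactly as in \cite[Section 4]{MSZ}. In other words it is the Palm distribution
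\begin{equation}\label{eq:nu}
\nu(f)=\kappa^{-1}\,\bE_\Psi\Big[\sum_{\text{jump times }\tau\in(0,1]}f(\cE(\tau))\Big].
\end{equation}

\section{Convergence of empirical environments}\label{sec:emp}

In this section we prove Theorem \ref{thm:quant}. Theorem \ref{thm:as} follows from it by the Borel--Cantelli lemma, applied to a countable family of bounded continuous local functions that determines weak convergence.

Fix $\epsilon>0$ and a measurable $f$ that depends only on the coordinates in $\ii{-k,k}^2$. We may assume $0\le f\le1$. For an up-right path $\pi$ with $m$ steps, put
\[
\Sigma_f(\pi)=\sum_{2k<j<m-2k}f(\cE_j(\pi)),
\]
and call $\pi$ \emph{good} if $|\Sigma_f(\pi)-m\nu(f)|\le\epsilon m$. Because of the range of $j$, the terms are unchanged if $\pi$ is viewed as part of a longer path. They also do not involve the weight of the last vertex of $\pi$.

\subsection{Semi-infinite geodesics}

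\begin{prop}\label{prop:semi}
W.o.p.\ in $m$, the first $m$ steps of $\Gamma_\boo$ form a good path.
\end{prop}

\begin{proof}
Call this path $\pi$. Since $\Sigma_f+\Sigma_{1-f}\le m$ and we may replace $f$ by $1-f$, it suffices to show that $\Sigma_f(\pi)\ge(\nu(f)-\epsilon)m$ w.o.p. This allows us to truncate. Let $\delta>0$ be small.

Given $M\in\N$, call a jump time $\tau$ \emph{regular} if the pair makes more than $k$ jumps in each direction during $(\tau-M,\tau]$, and does so again during $(\tau,\tau+M]$. Let $w$ be the labels reached at such a time. By the monotonicity of $L$, all the exchanges indexed by $w+\ii{-k,k+1}^2$ occur during $(\tau-M,\tau+M]$. They also occur within a bounded distance of the position of the pair at time $\tau$. So $f(\cE(\tau))$ is determined by this part of the trajectory. For $s\ge0$ define
\[
F_s=M\wedge\sum_{\text{regular }\tau\in(s+M,\,s+M+1]}f(\cE(\tau)),\qquad h(\zeta)=\bE_\zeta[F_0].
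\]
Then $F_s$ is a bounded function of the trajectory during $[s,s+r]$, where $r=2M+1$, and $h$ is continuous by (FS). By stationarity and \eqref{eq:nu}, $\Psi(h)$ increases to $\kappa\nu(f)$ as $M\to\infty$. Fix $M$ with $\Psi(h)\ge\kappa\nu(f)-\delta$.

We now work under $\bP_\Phi$, with $t$ a multiple of $r$. Let $D_s=F_s-h(\zeta_s)$. By the Markov property, $(D_{s+ir})_{i\ge0}$ is a bounded martingale difference sequence for each $s$. Apply the Azuma--Hoeffding bound to the moment generating function of its first $t/r$ terms, and average over $s\in[0,r]$ by Jensen's inequality. This shows that $|\int_0^tD_s\,ds|\le\delta t$ w.o.p. Together with Proposition \ref{prop:ber} for $h$, we get w.o.p.
\begin{equation}\label{eq:lower}
\int_0^tF_s\,ds\ge(\kappa\nu(f)-3\delta)\,t .
\end{equation}
Let $J_t$ be the number of jumps of the pair up to time $t$. The process $\exp(\theta J_t-(e^\theta-1)tA_t(\lambda))$ is a martingale. Markov's inequality for small $\theta>0$, together with Proposition \ref{prop:ber} for $\lambda$, gives w.o.p.
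\begin{equation}\label{eq:jumps}
J_{t+r}\le(\kappa+\delta)\,t .
\end{equation}

Take the largest $t\in r\N$ with $(\kappa+\delta)t<m-2k$, and assume \eqref{eq:lower} and \eqref{eq:jumps}. Suppose that the $j$-th jump, at time $\tau$, contributes to the integral in \eqref{eq:lower}. Its contribution is at most $f(\cE(\tau))$. By \eqref{eq:jumps} we have $j<m-2k$. Since $\tau>M$ is regular, we also have $\Gamma_\boo[j]\ge(k+1,k+1)$. So $j>2k$, and \eqref{eq:couple} and (B1) give $f(\cE(\tau))=f(\cE_j(\pi))$. Therefore $\Sigma_f(\pi)\ge(\kappa\nu(f)-3\delta)t$, which is at least $(\nu(f)-\epsilon)m$ for small $\delta$ and large $m$.
\end{proof}

\subsection{Point-to-point geodesics}

For $x\le y$, define the \emph{slack}
\begin{equation}\label{eq:slack}
S(x,y)=G(y)-G(x)-T_{x,y}+\xi(y)=\lim_{n\to\infty}\Big[T_{x,\bn}-\big(T_{x,y}+T_{y,\bn}-\xi(y)\big)\Big].
\end{equation}
It is the weight lost by a long path from $x$ that is required to visit $y$. The second expression shows that $S\ge0$, and that $S(x,y)=0$ if $y\in\Gamma_x$. The first shows that $S$ is additive along geodesics:
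\begin{equation}\label{eq:add}
S(x,z)=S(x,y)+S(y,z)\qquad\text{for }y\in\Gamma_{x,z}.
\end{equation}

\begin{lemma}\label{lem:raise}
W.o.p.\ in $m$, the geodesic $\Gamma_{\boo,y}$ is good for every $y\ge\boo$ of level $m$ with $S(\boo,y)\le1$.
\end{lemma}

\begin{proof}
Fix $y$, and let $\xi'$ be obtained from $\xi$ by adding $2$ to the weight at $y$. The law of $\xi'$ has density at most $e^2$ with respect to that of $\xi$. The change affects neither the path $\Gamma_{\boo,y}$ nor whether it is good.

Suppose that $S(\boo,y)\le1$ under $\xi$. By \eqref{eq:slack}, for all large $n$ the best path from $\boo$ to $\bn$ through $y$ is heavier under $\xi'$ than every path avoiding $y$. Letting $n\to\infty$, we see that $y\in\Gamma_\boo$ under $\xi'$. Hence
\[
\PP[\,S(\boo,y)\le1,\ \Gamma_{\boo,y}\text{ is not good}\,]\le e^2\,\PP[\,y\in\Gamma_\boo,\ \Gamma_{\boo,y}\text{ is not good}\,].
\]
Sum over $y$ and apply Proposition \ref{prop:semi}.
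\end{proof}

\begin{lemma}\label{lem:total}
W.o.p.\ in $n$, we have $S(\boo,\bn)\le n^{0.55}$.
\end{lemma}

\begin{proof}
Write $\bn=(n_1,n_2)$. Both $(\sqrt{n_1}+\sqrt{n_2})^2$ and $n_1/(1-\rho)+n_2/\rho$ equal $2n/\kappa+O(1)$. By (B2) and translation invariance, $G(n_1e_1)$ is a sum of $n_1$ independent $\Exp(1-\rho)$ variables, and $G(\bn)-G(n_1e_1)$ is a sum of $n_2$ independent $\Exp(\rho)$ variables. So w.o.p.\ $G(\bn)+\xi(\bn)\le2n/\kappa+n^{0.55}/2$.

For the passage time we use the bound
\[
\PP\big[T_{\boo,\bn}\le(\sqrt{n_1}+\sqrt{n_2})^2-xn^{1/3}\big]\le Ce^{-cx^3},\qquad x>0,
\]
which is \cite[Theorem 2]{LR} combined with \cite[Proposition 1.4]{Joh}. It gives $T_{\boo,\bn}\ge2n/\kappa-n^{0.55}/2$ w.o.p., and the lemma follows from \eqref{eq:slack}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quant}]
Let $m=\lceil n^{0.05}\rceil$. Apply Lemma \ref{lem:raise} at every starting point in $\ii{0,2n}^2$ and take a union bound. W.o.p.\ in $n$, every geodesic with $m$ steps that starts in this square and has slack at most $1$ is good. Assume this event and that of Lemma \ref{lem:total}.

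Cut the first $2n$ steps of $\Gamma$ into consecutive blocks of $m$ steps and a shorter remainder. By \eqref{eq:add}, the slacks of the blocks sum to at most $n^{0.55}$. (For $\Gamma=\Gamma_\boo$ they all vanish.) So at most $n^{0.55}$ blocks fail to be good. Now sum over the blocks contained in $I$. Each good block omits $4k+1$ terms and has error at most $\epsilon m$, so
\[
\Big|\sum_{j\in I}f(\cE_j(\Gamma))-|I|\,\nu(f)\Big|\le\epsilon|I|+C\Big(\frac{|I|}m+mn^{0.55}\Big).
\]
Since $|I|\ge n^{0.65}$, the right side is at most $2\epsilon|I|$ for large $n$.
\end{proof}

\section{Convergence of the law at one vertex}\label{sec:one}

To prove Theorem \ref{thm:one}, we show that the law of $\cE_j(\Gamma)$ varies slowly with $j$, and then average over $j$. We need the following coalescence estimate.

\begin{prop}[{\cite[Theorem 1.1]{Zha}}]\label{prop:coal}
There is $C>0$ such that, for all large $n$ and $1\le t<n$, the geodesics $\Gamma_{e_1,\bn}$ and $\Gamma_{e_2,\bn}$ have merged by level $t$ with probability at least $1-Ct^{-2/3}$.
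\end{prop}

The theorem in \cite{Zha} concerns the geodesics from $(1,-1)$ and $(-1,1)$, which enclose these two. It is written for the diagonal direction, and its extension to any fixed non-axial direction is noted in the introduction there. The general form is also the one quoted in \cite[Section 5]{MSZ}; see \cite{BBB} for the underlying bound on the number of distinct geodesics in a general direction.

We keep the function $f$ of Section \ref{sec:emp}.

\begin{lemma}\label{lem:slow}
Fix $\delta\in(0,1/2)$. For $\Gamma\in\{\Gamma_{\boo,\bn},\Gamma_\boo\}$, large $n$, and $2\delta n\le j\le(2-2\delta)n$,
\[
\big|\E[f(\cE_j(\Gamma))]-\E[f(\cE_{j-1}(\Gamma))]\big|\le Cn^{-2/3}.
\]
\end{lemma}

\begin{proof}
Let $\Gamma'$ be $\Gamma_{e_1,\bn+e_1}$ in the finite case and $\Gamma_{e_1}$ in the semi-infinite case. The vertex of $\Gamma'$ at level $j$ is $\Gamma'[j-1]$, and $\cE_{j-1}(\Gamma')$ has the same law as $\cE_{j-1}(\Gamma)$. So it suffices to show that $\Gamma$ and $\Gamma'$ coincide between levels $\delta n$ and $(2-\delta)n$, except with probability $Cn^{-2/3}$.

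After its first step, $\Gamma_{\boo,\bn}$ is either $\Gamma_{e_1,\bn}$ or $\Gamma_{e_2,\bn}$. By Proposition \ref{prop:coal}, it coincides with $\Gamma_{e_1,\bn}$ from level $\delta n$ on, except with probability $Cn^{-2/3}$. Keeping this level fixed and sending the endpoint to infinity settles the semi-infinite case.

For the finite case, rotate the weights by $x\mapsto\bn+e_1-x$. This preserves their law, exchanges the roles of $\Gamma_{\boo,\bn}$ and $\Gamma'$, and maps the endpoints of $\Gamma_{e_1,\bn}$ to each other. Hence $\Gamma'$ coincides with $\Gamma_{e_1,\bn}$ up to level $(2-\delta)n$, except with probability $Cn^{-2/3}$. The two statements together give the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
In the finite case let $j=j_n$, and in the semi-infinite case let $n=j$. Let $I$ be the interval of $\lceil n^{0.65}\rceil$ integers ending at $j$. By Lemma \ref{lem:slow} with a small fixed $\delta$,
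\[
\Big|\E[f(\cE_j(\Gamma))]-\frac1{|I|}\sum_{i\in I}\E[f(\cE_i(\Gamma))]\Big|\le Cn^{0.65-2/3}\to0 .
\]
By Theorem \ref{thm:quant}, the average tends to $\nu(f)$. This holds for every bounded measurable local $f$, which implies weak convergence.
\end{proof}

\end{document}
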